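\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A Dictator of Bounded Degree -- the Limits of Naive Learning by Majority Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider majority dynamics, the two-opinion case of granular DeGroot dynamics, started from independent signals that are correct with probability $p$. Tamuz and Tessler \cite{TT} conjectured that for every $p>1/2$ the limit opinions in a large network of bounded degree reveal the state of the world. Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} conjectured that on every graph of bounded degree, uniformly random opinions almost surely settle into period at most two. We disprove both conjectures. For $1/2\le p\le 0.55$ we construct arbitrarily large networks of bounded degree in which, with probability close to one, everybody converges to the initial opinion of one designated agent. The first conjecture also fails under asynchronous updating. On the other hand, we prove it for synchronous updating whenever $p\ge 0.71$, and there it suffices that the maximal degree be sublinear in the number of agents.
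\end{abstract}

\section{Introduction}

A large population with independent signals about an unknown state collectively knows that state almost perfectly. The theory of naive learning asks how much of this knowledge survives when people repeatedly imitate their peers. If they average the opinions they observe, as proposed by DeGroot \cite{DeGroot}, the answer is given by Golub and Jackson \cite{GJ}: the population learns the state provided that no agent is too influential. In an undirected network influence is proportional to degree, so a bound on the degrees guarantees learning.

Opinions are often expressed on a coarse scale. Amir, Arieli, Ashkenazi-Golan and Peretz \cite{AAAP} model this by the $\frac1m$-DeGroot dynamics, in which each average is rounded to a multiple of $\frac1m$. They show that on networks of uniformly slow growth, a fine enough grid yields approximate learning that withstands adversarial agents. At the other end of their family, with only two opinions, lies \emph{majority dynamics}. Here individual agents need not learn, and the natural questions are more basic. Do opinions settle down? And does the population, taken as a whole, still know the state when they do? Two conjectures, both recalled in the discussion of \cite{AAAP}, predict that bounded degree suffices for a positive answer. The first question is the subject of a conjecture of Benjamini et al.\ \cite{BCOTT}, and the second of a conjecture of Tamuz and Tessler \cite{TT}. We show that both answers are negative.

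Our first main result, Theorem~\ref{thm:dictator}, says that a network of bounded degree can have a dictator. The network may be arbitrarily large, or infinite, and yet with probability close to one all agents end up with the initial opinion of a single agent. Every other signal is erased. This holds for all signal accuracies up to $0.55$, and the resulting probability of error is arbitrarily close to the largest possible. Theorem~\ref{thm:async} shows that wrong unanimity also occurs when agents update at independent random times.

Our second main result, Theorem~\ref{thm:positive}, shows that such failures require noisy signals. With synchronous updating and accuracy at least $0.71$, information is retained in every large network in which no agent is adjacent to a non-negligible fraction of the population. Thus the Tamuz--Tessler conjecture is false for weak signals and true above a level of accuracy that does not depend on the degree.

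Our third main result, Theorem~\ref{thm:chaos}, gives an infinite graph of bounded degree on which, almost surely, no agent's opinion ever becomes periodic.

The negative results on learning come from two deterministic statements about a layered network, Theorems~\ref{thm:core} and \ref{thm:spread} in Section~\ref{sec:framework}. We apply them in Sections~\ref{sec:dictator} and \ref{sec:async} and prove them in Appendix~\ref{app:framework}. Theorems~\ref{thm:positive} and \ref{thm:chaos} are proved in Appendices~\ref{app:positive} and \ref{app:chaos}.

\subsection{Related literature}

Mossel, Neeman and Tamuz \cite{MNT} show that a vote taken after majority dynamics is correct with high probability when every orbit of the automorphism group of the network is large. They also prove correct unanimity on good expanders when the initial bias is large enough. Tamuz and Tessler \cite{TT} prove retention of information on quasi-transitive graphs of slow growth. They prove it as well on all graphs of uniformly slow growth when $p$ exceeds a threshold depending on the degree and the growth function. For finite graphs, Theorem~\ref{thm:positive} removes both the growth assumption and this dependence.

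The earlier examples of failure, Berger's dynamic monopolies of constant size \cite{Berger} and an example in \cite{MNT}, have degrees tending to infinity. With bounded degrees, an energy argument shows that a bounded set of agents can convert only boundedly many others when all the others initially oppose it. Our dictator therefore has to make use of the wrong signals scattered through the population.

Convergence to period at most two was proved by Goles and Olivos \cite{GO} for finite graphs, and by Moran \cite{Moran} and Ginosar and Holzman \cite{GH} for infinite graphs of slow growth. Benjamini et al.\ \cite{BCOTT} prove it almost surely on unimodular transitive graphs and give a counterexample with unbounded degrees. Their conjecture on unanimity in Erd\H os--R\'enyi graphs, on which there has been much progress \cite{FKM,GS}, is a different problem from the one treated here.

Our constructions borrow several ideas. A chain of weakly varying layers, through which a small seed launches a travelling front, is the mechanism of spatial coupling in coding theory and compressed sensing \cite{KRU,KMSSZ}. Removing a small set of remaining errors by expansion is as in \cite{SS,MNT}. The non-convergent example uses vertices with identical neighborhoods, as does the example of \cite{BCOTT}, together with the noise sensitivity of iterated majority \cite{BKS}. The positive result uses the energy of \cite{GO}.

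\section{Model and Preliminaries}

The agents are the vertices of a connected, locally finite, simple graph $G=(V,E)$. We write $B(i,r)$ for the ball of radius $r$ around $i$. Let $N_i$ consist of the neighbors of $i$, together with $i$ itself if its degree is even, so that $n_i:=|N_i|$ is odd. Agent $i$ holds an opinion $A_{i,t}\in\{-1,+1\}$. In the \emph{synchronous} model,
\[
A_{i,t+1}=\sgn\sum_{j\in N_i}A_{j,t},\qquad t=0,1,2,\ldots.
\]
Thus an agent follows a strict majority of her neighbors and keeps her opinion in case of a tie. In the \emph{asynchronous} model, which we consider only for bounded degrees, each agent applies the same rule at the rings of her own independent rate-one Poisson clock. The model is synchronous unless stated otherwise. For every $m$, the synchronous model is exactly the $\frac1m$-DeGroot dynamics with initial opinions on two adjacent grid points.

Let $\Pr_p$ be the law under which the initial opinions are independent and equal $+1$ with probability $p$. The state of the world $S$ is uniform on $\{-1,+1\}$. Signals have \emph{accuracy} $p\geq 1/2$ if the initial opinions have law $\Pr_p$ given $S=+1$ and law $\Pr_{1-p}$ given $S=-1$.

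\subsection{The two conjectures}

If $G$ is finite, or has bounded degree and sub-exponential growth, then the limits $Z_i=\lim_{t\to\infty}A_{i,2t}$ exist in both models \cite{GO,Moran,GH,TT}. The information that remains in $Z=(Z_i)_{i\in V}$ is measured by
\[
\err(G,p):=\inf_{g}\Pr(g(Z)\ne S),
\]
where $g$ ranges over all measurable functions.

\begin{conjecture}[Tamuz and Tessler \cite{TT}]\label{conj:TT}
If $G_n$ are finite graphs with uniformly bounded degrees whose sizes tend to infinity, then $\err(G_n,p)\to0$ for every $p\in(1/2,1)$.
\end{conjecture}

Tamuz and Tessler treat both models of updating. They also ask whether there are an infinite graph $G$ and $p\in(1/2,1)$ with $\err(G,p)>0$.

\begin{conjecture}[Benjamini et al.\ \cite{BCOTT}]\label{conj:B}
On every graph of bounded degree, $\Pr_{1/2}$-almost surely each agent $i$ satisfies $A_{i,t+2}=A_{i,t}$ for all large $t$.
\end{conjecture}

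\section{Main Results}

We begin with the existence of dictators.

\begin{theorem}\label{thm:dictator}
For every $\varepsilon>0$ there are a number $d$, finite graphs $G_n$ whose sizes tend to infinity, and an infinite graph $G_\infty$, all connected and of degree at most $d$, with the following property. Each of the graphs has an agent $o$ such that for every $p\in[0.45,0.55]$,
\[
\Pr\nolimits_p\Big(\lim_{t\to\infty}A_{i,t}=A_{o,0}\ \text{ for every agent } i\Big)\ge1-\varepsilon .
\]
Furthermore, the degrees of all agents other than $o$ are bounded independently of $\varepsilon$, and $G_\infty$ satisfies $|B(o,r)|=O(r\log r)$.
\end{theorem}

Outside an event of probability $\varepsilon$, any function of $Z$ agrees with a function of the single signal $A_{o,0}$. This gives the following.

\begin{corollary}
The graphs of Theorem~\ref{thm:dictator} satisfy $\err(G,p)\ge1-p-\varepsilon$ for all $p\in(1/2,0.55]$. In particular, Conjecture~\ref{conj:TT} is false, and there is an infinite graph of bounded degree and polynomial growth with $\err(G,p)>0$.
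\end{corollary}

The constant $1-p$ is optimal, since the limit opinion of any one agent is correct with probability at least $p$.\footnote{Each $A_{i,t}$ is an increasing odd function of finitely many signals. Hence $h(p)=\Pr_p(A_{i,t}=+1)$ satisfies $h(1/2)=1/2$ and the Moore--Shannon inequality $p(1-p)h'\ge h(1-h)$ \cite{MS}. These give $h(p)\ge p$ for $p\ge1/2$.} The conjecture fails in the asynchronous model too.

\begin{theorem}\label{thm:async}
There are $d,c>0$, finite graphs of unbounded size, and an infinite graph of growth $O(r\log r)$, all connected and of degree at most $d$, on each of which the asynchronous dynamics satisfies
\[
\Pr\nolimits_p\Big(\lim_{t\to\infty}A_{i,t}=-1\ \text{ for every agent } i\Big)\ge c\qquad\text{for all }p\le0.51 .
\]
Consequently, $\err(G,p)\ge c$ on these graphs for all $p\in(1/2,0.51]$.
\end{theorem}

Accurate signals rule out such examples, however large the degree bound is.

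\begin{theorem}\label{thm:positive}
Let $G_n=(V_n,E_n)$ be finite graphs with $|V_n|\to\infty$.
\begin{enumerate}[(i)]
\item In the synchronous model, suppose that $p\ge0.71$ and that the maximal degree is $o(|V_n|)$. Then with probability tending to one, for all $t\ge1$ simultaneously, at most $47\%$ of the $2|V_n|$ opinions held at times $t$ and $t+1$ differ from $S$. Hence $\err(G_n,p)\to0$.
\item In the asynchronous model, if $p\ge1-10^{-4}$ and the degrees are uniformly bounded, then $\err(G_n,p)\to0$.
\end{enumerate}
The $47\%$ bound in (i) remains valid if a set of adversarial agents of total degree $o(|V_n|)$ choose arbitrary opinions in $\{-1,+1\}$ from time $1$ on.
\end{theorem}

Our last result concerns convergence.

\begin{theorem}\label{thm:chaos}
There is an infinite connected graph of bounded degree with the following property. For every fixed infinite set $T$ of times, $\Pr_{1/2}$-almost surely every agent holds each of the two opinions at infinitely many times in $T$.
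\end{theorem}

Taking $T$ to be the even times disproves Conjecture~\ref{conj:B}. Letting $T$ range over all arithmetic progressions shows that almost surely no agent is eventually periodic, with any period.

\section{Outline of the Technical Contribution}

\subsection{Amplifying one opinion}

Every change of opinion lowers the amount of disagreement along edges. An opinion can therefore conquer a large network only if enough disagreement is stored along its way. The initial signals contain plenty of disagreement. We build a network that stores it indefinitely and releases it when a front arrives.

The network is a chain of slowly growing layers of agents called \emph{hubs}. They communicate through agents of degree five, called \emph{links}, each adjacent to one hub in each of five consecutive layers. Expansion makes the hubs of a typical link behave like independent samples from their layers. Suppose that $45\%$ of the hubs start with $-1$, and so does $o$. The proof has four steps.
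\begin{enumerate}[Step 1.]
\item A finite gadget around $o$ imposes $-1$ on the first four layers.
\item The minority survives at even times. A hub holding $-1$ votes in each of her links and needs only two of the other four votes. She obtains them in about $61\%$ of her links.
\item A front converts all hubs at even times. Once the preceding layers hold $-1$, about $67\%$ of the links of a hub report $-1$ even if she votes $+1$.
\item A second front converts all hubs at odd times. Here there may be no minority to help, and the preceding layers secure only $40\%$ of the links. We add edges inside each layer, through which the opinions at even times supply the missing votes. They are numerous enough for this step and too few to upset Steps 2 and 3.
\end{enumerate}
Beyond the gadget, the argument uses only the \emph{number} of minority hubs in each layer. Layers of logarithmic size therefore suffice.

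\subsection{Accurate signals}

Under synchronous updating, the energy bounds the number of wrong opinions at all later times in terms of the total degree of the agents who are wrong at time $1$. An agent of degree $k$ is wrong at time $1$ with probability exponentially small in $k$. High degrees thus contribute little, and the resulting threshold is universal.

\subsection{Non-convergence}

On a directed tree in which every node takes the majority of its children, fresh randomness reaches each node forever. Undirected edges create feedback, which can freeze the opinions. We replace each node by a cell of six agents whose output is immune to feedback from its parent. The feedback inside a cell amounts to only three votes, which is negligible when there are many children.

\section{General Framework}\label{sec:framework}

This section defines the chain of hubs and links and states its two key properties. Neither involves the dynamics.

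\subsection{List of notations}

\begin{itemize}
\item Put $\eta=10^{-5}$ and $\lambda=\eta^3$. For a function $f$ on a finite set, $\bar f$ and $\|f\|$ are its mean and $L^2$ norm under the uniform probability measure.

\item There is an integer $D$ such that for every large $M$ there is a symmetric $M\times M$ matrix $H$ of non-negative integers, with row sums $D$, for which $P=H/D$ satisfies
\begin{equation}\label{eq:expander}
\|Pf-\bar f\|\le\lambda\|f\|\qquad\text{for all }f .
\end{equation}
Indeed, by Friedman's theorem \cite{Friedman}, for all large $M$ there is a $4$-regular graph on $M$ vertices whose non-trivial eigenvalues are at most $3.6$ in absolute value. Take a fixed high power of its adjacency matrix.

\item $C\ge1/\eta$ is an integer depending only on $\eta$ and $D$; one further lower bound on it is imposed in Section~\ref{sec:async}. Put $d_1=25CD^4$.

\item $K$ is a large parameter. For $k\geq1$ let $z_k=K\log(K+k)$, let $\ell_k$ be the power of two in $(z_k/2,z_k]$, and let $c_k=\lceil Cz_k/\ell_k\rceil\in[C,2C]$. We take $K$ so large that $\ell_1>d_1$, that \eqref{eq:expander} is available for all $M\ge\ell_1$, and that $z_{k+4}\le(1+\eta)z_k$ for all $k$. Then
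\begin{equation}\label{eq:sizes}
\ell_{k+j}\in\{\ell_k,2\ell_k\}\quad(0\le j\le4),\qquad Cz_k\le c_k\ell_k\le(1+\eta)Cz_k .
\end{equation}
For every fixed $\gamma>0$,
\begin{equation}\label{eq:sum}
\sum_{k\ge1}e^{-\gamma\ell_k}\le\sum_{k\ge1}(K+k)^{-\gamma K/2}\xrightarrow[K\to\infty]{}0 .
\end{equation}

\item The number of layers is $n\in\{5,6,\ldots\}\cup\{\infty\}$. For each integer $1\le k\le n$, the \emph{layer} $L_k$ is a separate copy of $\mathbb Z/\ell_k\mathbb Z$. Its elements are \emph{hubs}. The hubs of $L_1,\ldots,L_4$ are \emph{seeds}.

\item For $1\le k\le n-4$, let $U_k=\mathbb Z/2\ell_k\mathbb Z$ and let $H_k$ be a matrix as in \eqref{eq:expander} indexed by $U_k$. For each $(u_0,\ldots,u_4)\in U_k^5$ create $\prod_{j=0}^3H_k(u_j,u_{j+1})$ \emph{bundles}, each consisting of $c_k$ new agents called \emph{links}. Join each of these links to the five hubs
\[
u_j \bmod \ell_{k+j}\in L_{k+j},\qquad j=0,\ldots,4 .
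\]
Let $F_k$ be the set of links created for this $k$. It consists of $2\ell_kD^4$ bundles, so $|F_k|=2c_k\ell_kD^4$.

\item Let $J_k=\{j\in\{0,\ldots,4\}:1\le k-j\le n-4\}$. For $j\in J_k$, every hub in $L_k$ is adjacent to exactly $|F_{k-j}|/\ell_k$ links of $F_{k-j}$. Her total number of links, denoted $f_k$, lies in $[CD^4,20CD^4]$. By \eqref{eq:sizes}, the proportion $\omega_{k,j}$ of her links that belong to $F_{k-j}$ satisfies
\begin{equation}\label{eq:weights}
\omega_{k,j}\ge\frac{1}{(1+\eta)^2|J_k|}\ge\frac{1-2\eta}{|J_k|}.
\end{equation}

\item The \emph{density} of a set $X$ of hubs in $L_k$ is $|X\cap L_k|/\ell_k$. A link is \emph{captured} by $X$ if at least three of its five neighbors are in $X$. For a hub $v$, let $\sigma_X(v)$ be the fraction of her links that are captured by $X$.

\item For $a\in[0,1]$ define
\begin{align*}
\varphi(a)&=\Pr(\Bin(4,a)\ge2)=1-(1-a)^4-4a(1-a)^3,\\
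\beta_j(a)&=\Pr(j+\Bin(4-j,a)\ge3),\qquad 0\le j\le4,\\
\beta(a)&=\frac15\sum_{j=0}^4\beta_j(a)=\frac{2+2a+2a^2+2a^3-3a^4}{5}.
\end{align*}
Note that $\beta_j(a)$ is non-decreasing in $j$, that $0\le\varphi'\le2$, and that
\begin{equation}\label{eq:numbers}
\begin{aligned}
\varphi(0.45)&>0.609,&\qquad \varphi(0.441)&>0.5942,\\
\beta(0.44)&>0.66,&\qquad \beta(0)&=0.4 .
\end{aligned}
\end{equation}
\end{itemize}

\subsection{Generalized results}

The first theorem says that any set of hubs that is well represented in every layer has a large self-supporting subset.

\begin{theorem}\label{thm:core}
Let $a\in[0,1]$ and let $Q$ be a set of hubs with density at least $a+\eta$ in every layer. There is $X\subset Q$ with density at least $a$ in every layer such that $\sigma_X(v)\ge\varphi(a)-\eta$ for all $v\in X$.
\end{theorem}

The second says that a front starting at the seeds leaves no hub behind.

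\begin{theorem}\label{thm:spread}
Let $a\in[0,1]$ and $\theta\le\min\{2/3,\beta(a)-7\eta\}$. Suppose that a set $X$ of hubs
\begin{enumerate}[(i)]
\item contains all the seeds,
\item has density at least $a$ in every layer, and
\item contains every hub $v$ with $\sigma_X(v)\ge\theta$.
\end{enumerate}
Then $X$ contains all the hubs.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:framework}.

\section{The Dictator Fits into the General Framework}\label{sec:dictator}

We obtain $G_n$, for $5\le n\le\infty$, by making two additions to the chain.

First, for each $k$ choose an even integer $e_k\in[0.204f_k,0.206f_k]$, and join each $v\in L_k$ to $v\pm1,\ldots,v\pm e_k/2$ in the same layer. This is possible since $f_k\ge1000$ and $e_k<d_1<\ell_k$. Every hub now has degree at most $d_1$.

Second, attach $d_1$ \emph{petals} to each seed $v$. A petal is a path $y_1,\ldots,y_b$ of $b\geq5$ new agents whose two ends are joined to $v$. Add one more agent $o$, adjacent to all the agents of all the petals. Every petal agent has degree three, and more than half of the neighbors of each seed are petal agents.

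The graph is connected, because each hub that is not a seed shares a link with a hub in an earlier layer. All degrees except that of $o$ are at most $3d_1$, and the degree of $o$ depends only on $K$ and $b$. A link spans five consecutive layers and $|L_k|+|F_k|=O(\log(k+1))$, so $|B(o,r)|=O(r\log r)$.

Call a petal agent $y_s$ \emph{marked} if $3\le s\le b-2$ and either $y_s$ starts with $-1$, or both $y_{s-2}$ and $y_{s+2}$ do.

\begin{lemma}\label{lem:petals}
Suppose that $A_{o,0}=-1$ and that more than half of the agents in each petal are marked. Then $A_{o,t}=-1$ for all $t\ge2$, and all petal agents and seeds converge to $-1$.
\end{lemma}

\begin{proof}
If $y_s$ is marked, then $y_{s-1}$ and $y_{s+1}$ hold $-1$ at time $1$, since each of them sees $-1$ at $o$ and at a neighbor on the path.

Suppose that the path neighbors of all marked agents hold $-1$ at an odd time $t$. They make up more than half of each petal, so $o$ holds $-1$ at time $t+1$. So do all marked agents. It follows that $o$ and the path neighbors of all marked agents hold $-1$ at time $t+2$. By induction, $A_{o,t}=-1$ for all $t\ge2$.

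Each petal contains two consecutive marked agents, since more than $b/2$ of the agents $y_3,\ldots,y_{b-2}$ are marked. Both hold $-1$ at time $2$. While $o$ holds $-1$, an interval of at least two petal agents holding $-1$ persists and grows by one at each end, until it fills the petal. The seeds then follow their petal neighbors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dictator}]
Let $\mathcal A$ be the event that more than half of each petal is marked and that, in every layer, the hubs starting with $-1$ have density at least $0.45-\eta$. This event is independent of $A_{o,0}$, and its probability is non-increasing in $p$.

Take $p=0.55$. By Hoeffding's inequality and \eqref{eq:sum}, we can fix $K$ so that the condition on the layers fails with probability at most $\sum_ke^{-2\eta^2\ell_k}\le\varepsilon/2$. This fixes the number of petals. Each of $y_3,\ldots,y_{b-2}$ is marked with probability $0.45+0.55\cdot0.45^2>0.56$, and marks at distance greater than four along a petal are independent. By Chebyshev's inequality, we can fix $b$ so that the condition on the petals fails with probability at most $\varepsilon/2$. Thus $\Pr_p(\mathcal A)\ge1-\varepsilon$ for all $p\le0.55$ and all $n$.

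We show that if $\mathcal A$ holds and $A_{o,0}=-1$, then all agents converge to $-1$. The case $A_{o,0}=+1$ follows by exchanging the two opinions, since $1-p\le0.55$ as well.

\emph{Step 1.} By Lemma~\ref{lem:petals}, $o$ holds $-1$ at all even times, and $o$, the petals and the seeds converge to $-1$.

\emph{Step 2.} Apply Theorem~\ref{thm:core}, with $a=0.45-2\eta$, to the hubs that start with $-1$. By \eqref{eq:numbers}, we obtain a subset $X_0$ of density at least $0.44$ in every layer with $\sigma_{X_0}(v)\ge0.604$ for all $v\in X_0$. We claim that $X_0$ holds $-1$ at all even times. If it does so at an even time $t$, then the links it captures hold $-1$ at time $t+1$. So do the petal neighbors of any seed in $X_0$, since they see $-1$ at that seed and at $o$. As
\begin{equation}\label{eq:even}
0.604f_k>\tfrac12(f_k+e_k),
\end{equation}
every hub in $X_0$ holds $-1$ at time $t+2$.

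\emph{Step 3.} Let $X$ be the set of hubs that hold $-1$ at all sufficiently large even times. It contains $X_0$ and the seeds. A link captured by $X$ holds $-1$ at all large odd times. Each hub has finitely many links, so by \eqref{eq:even} every non-seed hub $v$ with $\sigma_X(v)\ge0.604$ is in $X$. Theorem~\ref{thm:spread}, with $a=0.44$ and $\theta=0.604$, shows that $X$ contains all hubs.

\emph{Step 4.} Let $X'$ be the set of hubs that hold $-1$ at all sufficiently large odd times. It contains the seeds. Let $v\in L_k$ be a non-seed hub with $\sigma_{X'}(v)\ge0.399$. At all large even times, her links captured by $X'$ hold $-1$. By Step 3, so do her $e_k$ neighbors in $L_k$. Since $e_k\ge0.204f_k$,
\[
0.399f_k+e_k>\tfrac12(f_k+e_k),
\]
and so $v\in X'$. Theorem~\ref{thm:spread}, with $a=0$ and $\theta=0.399$, shows that $X'$ contains all hubs.

Hence every hub converges to $-1$, and therefore so does every link.
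\end{proof}

\section{Asynchronous majority dynamics}\label{sec:async}

With Poisson clocks there is no parity to deal with, but a minority hub may update before her links have heard from her. We show that enough hubs wait long enough.

\begin{proof}[Proof of Theorem~\ref{thm:async}]
Take the graphs of Section~\ref{sec:dictator} with $b=5$ and without the edges inside layers. Let $I$ consist of $o$, the petals and the seeds. Condition on the event that all agents of $I$ start with $-1$. For $p\le0.51$ its probability is at least $0.49^{|I|}$, which does not depend on $n$. Every agent of the finite set $I$ has a strict majority of her neighbors in $I$, so these agents hold $-1$ forever.

Call a bundle \emph{regular} if for every $t\ge0$:
\begin{itemize}
\item the fraction of its links that have updated before time $t$ is at least $1-e^{-t}-\eta$;
\item the fraction that started with $-1$ and have not updated before time $t$ is at least $0.49e^{-t}-\eta$.
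\end{itemize}
Bundles are regular independently of each other. By the Glivenko--Cantelli theorem, we can choose $C$ so that a bundle of size at least $C$ is irregular with probability at most $\eta/(100D^4)$ when $p=0.51$, and hence for all $p\le0.51$.

At most $10\ell_kD^4$ bundles are adjacent to $L_k$, each to exactly one of its hubs. The expected number of irregular ones is at most $\eta\ell_k/10$. By Chernoff's bound, their number exceeds $\eta\ell_k$ with probability at most $e^{-\eta\ell_k}$.

Define $t_0$ by $e^{-t_0}=0.9$. Each hub, independently and with probability at least $0.49\cdot0.9=0.441$, starts with $-1$ and does not update in $[0,t_0]$. Let $Q$ be the set of such hubs that are adjacent only to regular bundles. By Hoeffding's inequality and \eqref{eq:sum}, we can fix $K$ so that, with conditional probability at least $1/2$, the density of $Q$ is at least $0.441-2\eta$ in every layer. Assume this event. Theorem~\ref{thm:core}, with $a=0.441-3\eta$, and \eqref{eq:numbers} give $X_0\subset Q$ with density at least $0.44$ in every layer and $\sigma_{X_0}\ge0.594$ on $X_0$.

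We claim that almost surely no hub of $X_0$ ever holds $+1$. Suppose that $v\in X_0$ first switches to $+1$ at time $t$. Then $v$ is not a seed and $t>t_0$. Suppose also that no hub of $X_0$ sharing a link with $v$ has switched before $t$. Then every link of $v$ that is captured by $X_0$ and has already updated holds $-1$. The links of a bundle are either all captured or all uncaptured. By regularity, the fraction of the neighbors of $v$ that hold $-1$ just before time $t$ is therefore at least
\[
0.49e^{-t}+0.594(1-e^{-t})-2\eta\ \ge\ 0.5004-2\eta\ >\ \tfrac12,
\]
a contradiction. So a switch in $X_0$ produces an infinite sequence of distinct hubs, with consecutive hubs sharing a link, whose clocks ring at decreasing times. The probability that there is such a sequence of length $s$ starting at a given hub, with all rings before a given time $\tau$, is at most $(4d_1\tau)^s/s!$. This tends to zero as $s\to\infty$, which proves the claim.

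Let $X$ be the set of hubs that converge to $-1$. It contains $X_0$ and the seeds. Since every clock rings at arbitrarily late times, links captured by $X$ converge to $-1$, and every hub $v$ with $\sigma_X(v)\ge0.604$ lies in $X$. By Theorem~\ref{thm:spread} with $a=0.44$, all hubs converge to $-1$, and then so do all links. This proves the first assertion with $c=0.49^{|I|}/2$.

For $p\in(1/2,0.51]$, symmetry shows that each of the two unanimous outcomes has probability at least $c$ under both states. Each contributes at least $c/2$ to the error of any estimator.
\end{proof}

\section{Discussion}

Under DeGroot dynamics, an agent's influence can be read off her degree. Theorem~\ref{thm:dictator} shows that once opinions are rounded to two values, an agent of bounded degree may hold nearly all the influence in an infinite society. The proof applies equally when $o$ is stubborn, that is, never changes her opinion. A single adversarial agent can therefore choose the consensus.

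This does not conflict with the robustness theorems of \cite{AAAP}. Those concern a grid that is fine relative to the desired accuracy, and they require a growth bound that is uniform over the center of the ball. Our graphs are built from larger and larger expanders, and our growth bound is centered at $o$. We do not know whether Conjecture~\ref{conj:TT} holds for all $p>1/2$ under a uniform sub-exponential bound.

The graph of Theorem~\ref{thm:chaos} has only three orbits under its automorphism group. Thus a high degree of symmetry does not by itself replace the unimodularity used in \cite{BCOTT}. The theorem also shows that the growth assumption in the convergence theorem of \cite{AAAP} cannot be dropped for any $m$, even for i.i.d.\ initial opinions.

Two quantitative questions remain. Let $p^*$ be the supremum of the accuracies at which Conjecture~\ref{conj:TT} fails in the synchronous model. We have shown that $0.55\le p^*\le0.71$, and the exact value is open. Also, our degree bounds are very large, and it would be interesting to find the smallest degrees at which the two conjectures fail.

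\begin{thebibliography}{99}

\bibitem{AAAP} G.~Amir, I.~Arieli, G.~Ashkenazi-Golan, and R.~Peretz. Granular DeGroot dynamics -- a model for robust naive learning in social networks. \emph{J. Econom. Theory} 223 (2025), 105952. arXiv:2102.11768.

\bibitem{BCOTT} I.~Benjamini, S.-O.~Chan, R.~O'Donnell, O.~Tamuz, and L.-Y.~Tan. Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs. \emph{Stochastic Process. Appl.} 126 (2016), 2719--2733.

\bibitem{BKS} I.~Benjamini, G.~Kalai, and O.~Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES} 90 (1999), 5--43.

\bibitem{Berger} E.~Berger. Dynamic monopolies of constant size. \emph{J. Combin. Theory Ser. B} 83 (2001), 191--200.

\bibitem{DeGroot} M.~H.~DeGroot. Reaching a consensus. \emph{J. Amer. Statist. Assoc.} 69 (1974), 118--121.

\bibitem{FKM} N.~Fountoulakis, M.~Kang, and T.~Makai. Resolution of a conjecture on majority dynamics: rapid stabilisation in dense random graphs. arXiv:1910.05820, 2019.

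\bibitem{Friedman} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195 (2008), no.~910.

\bibitem{GH} Y.~Ginosar and R.~Holzman. The majority action on infinite graphs: strings and puppets. \emph{Discrete Math.} 215 (2000), 59--71.

\bibitem{GS} G.~Goel and A.~Sah. Majority dynamics on sparse random graphs. arXiv:2609.14957, 2026.

\bibitem{GO} E.~Goles and J.~Olivos. Periodic behaviour of generalized threshold functions. \emph{Discrete Math.} 30 (1980), 187--189.

\bibitem{GJ} B.~Golub and M.~O.~Jackson. Na\"ive learning in social networks and the wisdom of crowds. \emph{Amer. Econ. J. Microecon.} 2 (2010), 112--149.

\bibitem{KMSSZ} F.~Krzakala, M.~M\'ezard, F.~Sausset, Y.~F.~Sun, and L.~Zdeborov\'a. Statistical-physics-based reconstruction in compressed sensing. \emph{Phys. Rev. X} 2 (2012), 021005.

\bibitem{KRU} S.~Kudekar, T.~Richardson, and R.~Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Trans. Inform. Theory} 57 (2011), 803--834.

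\bibitem{MS} E.~F.~Moore and C.~E.~Shannon. Reliable circuits using less reliable relays. \emph{J. Franklin Inst.} 262 (1956), 191--208.

\bibitem{Moran} G.~Moran. On the period-two-property of the majority operator in infinite graphs. \emph{Trans. Amer. Math. Soc.} 347 (1995), 1649--1667.

\bibitem{MNT} E.~Mossel, J.~Neeman, and O.~Tamuz. Majority dynamics and aggregation of information in social networks. \emph{Auton. Agents Multi-Agent Syst.} 28 (2014), 408--429.

\bibitem{SS} M.~Sipser and D.~A.~Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42 (1996), 1710--1722.

\bibitem{TT} O.~Tamuz and R.~J.~Tessler. Majority dynamics and the retention of information. \emph{Israel J. Math.} 206 (2015), 483--507.

\end{thebibliography}

\appendix

\section{Proof of Theorems~\ref{thm:core} and \ref{thm:spread}}\label{app:framework}

Let $X$ be a set of hubs with density $x_l$ in $L_l$. For a hub $v$ and $r\in\{1,2,3\}$, let $h_r^X(v)$ be the fraction of the links of $v$ that have at least $r$ neighbors in $X\setminus\{v\}$. Thus $\sigma_X(v)=h_2^X(v)$ for $v\in X$, and $\sigma_X(v)\ge h_3^X(v)$ for every $v$. Let $\xi_l$ be independent Bernoulli variables with means $x_l$, and put
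\[
m_{r,k}^X=\sum_{j\in J_k}\omega_{k,j}\Pr\Bigg(\sum_{0\le i\le4,\ i\ne j}\xi_{k-j+i}\ge r\Bigg).
\]
This is the value that $h^X_r$ would take on $L_k$ if the hubs of a link were sampled independently.

\begin{lemma}\label{lem:mixing}
For every set $X$ of hubs and every layer $L_k$:
\begin{enumerate}[(a)]
\item for each $r$, the fraction of $v\in L_k$ with $h_r^X(v)<m_{r,k}^X-\eta$ is at most $\eta$;
\item if $x_l\le x\le\eta$ for all $l$, then the fraction of $v\in L_k$ with $h_1^X(v)>1/3$ is at most $x/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j\in J_k$ and write $P=H_{k-j}/D$. The sequence $(u_0,\ldots,u_4)$ of a uniformly random link in $F_{k-j}$ is a stationary Markov chain on $U_{k-j}$ with the symmetric transition matrix $P$. Let $\chi_i(u)$ indicate that $u$ reduces to a hub of $X$ in $L_{k-j+i}$. The reduction maps have fibers of equal size, so $\bar\chi_i=x_{k-j+i}$.

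(a) For each $i\ne j$, let $\psi_i$ be either $\chi_i$ or $1-\chi_i$. By the Markov property and reversibility,
\[
\mathbb E\Big[\prod_{i\ne j}\psi_i(u_i)\ \Big|\ u_j\Big]=g^-(u_j)\,g^+(u_j),
\]
where $g^+=P(\psi_{j+1}P(\psi_{j+2}\cdots))$ and $g^-=P(\psi_{j-1}P(\psi_{j-2}\cdots))$, an empty expression being $1$. If $0\le\psi\le1$ and $\gamma\in[0,1]$ is a constant, then \eqref{eq:expander} gives
\[
\|P(\psi g)-\gamma\bar\psi\|\le\|P(\psi(g-\gamma))\|+\gamma\|P\psi-\bar\psi\|\le\|g-\gamma\|+\lambda .
\]
Iterating, $g^+$ is within $(4-j)\lambda$ of $\prod_{i>j}\bar\psi_i$, and $g^-$ is within $j\lambda$ of $\prod_{i<j}\bar\psi_i$. All these functions take values in $[0,1]$, so
\[
\Big\|g^-g^+-\prod_{i\ne j}\bar\psi_i\Big\|\le4\lambda .
\]
Conditioning on the hub $v=u_j\bmod\ell_k$ instead of on $u_j$ does not increase this norm. Sum over the at most $16$ choices of $(\psi_i)$ that put at least $r$ of the other hubs in $X$, and average over $j$ with weights $\omega_{k,j}$. We get $\|h_r^X-m_{r,k}^X\|\le64\lambda$ on $L_k$. By Chebyshev's inequality, the fraction in (a) is at most $(64\lambda/\eta)^2\le\eta$.

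(b) Given $u_j$, the probability that one of the other four hubs is in $X$ is at most $\sum_{i\ne j}(P^{|i-j|}\chi_i)(u_j)$. By \eqref{eq:expander}, each summand has norm at most $x+\lambda\sqrt x$. Conditioning on $v$ and averaging over $j$ gives $\|h_1^X\|\le4(x+\lambda\sqrt x)$ on $L_k$. The fraction in (b) is thus at most
\[
144(x+\lambda\sqrt x)^2\le288(x+\lambda^2)x\le x/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $Q_0=Q$ and
\[
Q_{s+1}=\{v\in Q:\ h_2^{Q_s}(v)\ge\varphi(a)-\eta\}.
\]
Since $h_2^X$ is monotone in $X$, the sets $Q_s$ decrease. If $Q_s$ has density at least $a$ in every layer, then $m_{2,k}^{Q_s}\ge\varphi(a)$ for all $k$. By Lemma~\ref{lem:mixing}(a), $Q\setminus Q_{s+1}$ then has density at most $\eta$ in every layer, so $Q_{s+1}$ has density at least $a$. By induction this holds for all $s$. Each layer is finite, so the sequence is eventually constant on any finite union of layers. Hence $X=\bigcap_sQ_s$ has the required properties.
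\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
We first show by induction on $k$ that $x_k\ge1-\eta$. This is assumed for $k\le4$. Let $k\ge5$. A link in $F_{k-j}$ has $j$ neighbors in layers before $L_k$, where the density is at least $1-\eta$. It has $4-j$ neighbors in later layers, where the density is at least $a$. By \eqref{eq:weights},
\[
m_{3,k}^X\ge(1-2\eta)(1-\eta)^4\,\frac1{|J_k|}\sum_{j\in J_k}\beta_j(a)\ge\beta(a)-6\eta .
\]
The last step holds because $J_k$ is a final segment of $\{0,\ldots,4\}$ when $k\ge5$, and $\beta_j(a)$ is non-decreasing in $j$. By Lemma~\ref{lem:mixing}(a), all but a fraction $\eta$ of the hubs $v\in L_k$ satisfy $\sigma_X(v)\ge\beta(a)-7\eta\ge\theta$. These hubs lie in $X$, which completes the induction.

Now let $Y$ be the set of hubs outside $X$, and let $y\le\eta$ be the supremum of its densities. Every $v\in Y$ has $\sigma_X(v)<\theta\le2/3$. A link that is not captured by $X$ has at least three neighbors in $Y$, so $h_1^Y(v)>1/3$. Lemma~\ref{lem:mixing}(b), applied to $Y$ in each layer, gives $y\le y/2$. Hence $Y$ is empty.
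\end{proof}

\section{Proof of Theorem~\ref{thm:positive}}\label{app:positive}

By symmetry assume $S=+1$. Write $q=1-p$, $V=V_n$ and $\Delta=\max_in_i$.

\subsection{Synchronous updating}

Let $R$ be the set of adversarial agents, possibly empty. By monotonicity we may assume that they hold $-1$ at all times $t\ge1$. Let $W_t=\{i:A_{i,t}=-1\}$.

\begin{lemma}\label{lem:energy}
For all initial opinions and all $t\ge1$,
\[
|W_t|+|W_{t+1}|\le\sum_{i\in W_1}(n_i+1)+\sum_{i\in R}(n_i+1).
\]
\end{lemma}

\begin{proof}
Consider the energy $\mathcal E(t)=\sum_i|\{j\in N_i:A_{j,t}\ne A_{i,t+1}\}|$. Since the relation $j\in N_i$ is symmetric, we also have $\mathcal E(t-1)=\sum_i|\{j\in N_i:A_{j,t}\ne A_{i,t-1}\}|$. Let $t\ge2$ and compare these sums term by term. The terms of $i$ agree if $A_{i,t+1}=A_{i,t-1}$. Otherwise $i\notin R$, and her term in $\mathcal E(t)$ is smaller by at least one, because $n_i$ is odd and she follows the majority. Hence
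\[
\mathcal E(t-1)-\mathcal E(t)\ge|W_{t+1}|-|W_{t-1}| ,
\]
so $|W_t|+|W_{t+1}|+\mathcal E(t)$ is non-increasing for $t\ge1$. For $i\notin R$,
\[
\mathbf 1_{\{i\in W_2\}}+|\{j\in N_i:A_{j,1}\ne A_{i,2}\}|\le|N_i\cap W_1| .
\]
Indeed, equality holds if $i\notin W_2$, and otherwise $N_i\cap W_1$ is a strict majority of $N_i$. For $i\in R$ the left-hand side is at most $n_i+1$. Summing gives $|W_2|+\mathcal E(1)\le\sum_{i\in W_1}n_i+\sum_{i\in R}(n_i+1)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:binomial}
For odd $k$ let $P_k=\Pr(\Bin(k,0.29)>k/2)$ and $h(k)=(k+1)P_k$. Then $h(k)\le0.91$ for all odd $k$, and $h(k)\to0$.
\end{lemma}

\begin{proof}
Put $\alpha=0.29\cdot0.71$. Adding two trials gives
\[
P_k-P_{k+2}=0.42\binom{k}{(k+1)/2}\alpha^{(k+1)/2}.
\]
The ratio of consecutive differences is $4\alpha(k+2)/(k+3)<4\alpha$. Since $P_k\to0$, summing the differences gives $P_{k+2}\le4\alpha P_k=0.8236P_k$. Thus $h(k+2)\le0.99h(k)$ for $k\ge9$. For $k=1,3,5,7,9$, the displayed formula bounds $h(k)$ by $0.58$, $0.815$, $0.901$, $0.908$ and $0.871$, respectively.
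\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(i)]
Let $\zeta_i=n_i+1$ if most of $N_i$ starts with $-1$, and $\zeta_i=0$ otherwise. Then $\mathbb E\zeta_i\le h(n_i)$. By Lemma~\ref{lem:energy},
\[
\sup_{t\ge1}(|W_t|+|W_{t+1}|)\le\sum_i\zeta_i+o(|V|).
\]
Fix $k_0$. By Markov's inequality, the sum of $\zeta_i$ over agents with $n_i>k_0$ exceeds $0.01|V|$ with probability at most $100\sup_{k>k_0}h(k)$.

The sum over agents with $n_i\le k_0$ has mean at most $0.91|V|$. Each of its terms is at most $k_0+1$ and is independent of all but at most $k_0\Delta$ of the terms. Its variance is therefore at most $(k_0+1)^2k_0\Delta|V|=o(|V|^2)$, and it is at most $0.92|V|$ with probability tending to one.

Letting $n\to\infty$ and then $k_0\to\infty$ shows that $\sup_{t\geq1}(|W_t|+|W_{t+1}|)\le0.94|V|$ with probability tending to one. Finally, when there are no adversaries, the limit opinions at odd times are obtained from $Z$ by one update. The majority among the even and odd limit opinions together is thus a function of $Z$ that equals $S$ with probability tending to one.
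\end{proof}

\subsection{Asynchronous updating}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(ii)]
Now $\Delta$ is bounded. Let $W_t$ be the set of agents who hold $-1$ at time $t$ and have updated at least once. Let $\Psi_t$ be $|W_t|$ plus the number of edges with exactly one end in $W_t$, so that $\Psi_0=0$. Let $w_i(t)=|N_i\cap W_t|$. Let $u_i(t)$ be the number of agents in $N_i$ who started with $-1$ and have not yet updated.

When an agent leaves $W_t$, she has $w_i<n_i/2$, so $\Psi$ decreases. When agent $i$ joins $W_t$, she has $w_i+u_i\ge(n_i+1)/2$ just before the update, so $\Psi$ increases by at most $1+n_i-2w_i\le2u_i$. Therefore $\Psi_t\le\Gamma_t$, where $\Gamma$ starts at $0$ and jumps by $2u_i(t-)$ whenever an agent $i$ joins $W_t$.

Put $\theta_t=\frac14e^{-t/2}$. If $i\notin W_t$ would join upon updating and $u_i\le\theta_tn_i$, then $w_i\ge n_i/4$, and so $2u_i\le8\theta_tw_i$. Also $\sum_{i\notin W_t}w_i\le\Psi_t$. The compensator of $\Gamma$ thus grows at rate at most
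\[
8\theta_t\Gamma_t+\sum_i\rho_i(t),\qquad\text{where }\rho_i(t)=2u_i(t)\mathbf 1_{\{u_i(t)>\theta_tn_i\}} .
\]
We have $u_i(t)\sim\Bin(n_i,qe^{-t})$ with $qe^{-t}\le\theta_t/2$. On the event $u_i>\theta_tn_i$,
\[
u_i\le \frac{u_i^2}{\theta_tn_i}\le\frac{4(u_i-\mathbb Eu_i)^2}{\theta_tn_i}.
\]
Hence $\mathbb E\rho_i(t)\le32qe^{-t/2}$ and $\mathbb E\int_0^\infty\rho_i\,dt\le64q$. The integral $\int_0^\infty\rho_i\,dt$ depends only on the signals and first ring times in $N_i$, and is at most twice the sum of those times. The sum of these integrals therefore has variance $O(|V|)$, and is at most $(64q+o(1))|V|$ with probability tending to one.

Let $\tau$ be the first time that $\Gamma_t\ge0.4|V|$, and let $\mathcal M$ be $\Gamma$ minus its compensator, stopped at $\tau$. The jumps of $\Gamma$ are at most $2\Delta$, so $\mathbb E\mathcal M_t^2\le2\Delta(0.4|V|+2\Delta)$ for all $t$. By Doob's inequality, $\sup_t|\mathcal M_t|/|V|\to0$ in probability. Since $\int_0^\infty8\theta_t\,dt=4$ and $q\leq10^{-4}$, Gronwall's inequality gives, with probability tending to one,
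\[
\sup_t\Gamma_{t\wedge\tau}\le e^4(64q+o(1))|V|<0.36|V| .
\]
On this event $\tau=\infty$. Every agent eventually updates, so the majority of the limit opinions is correct.
\end{proof}

\section{Proof of Theorem~\ref{thm:chaos}}\label{app:chaos}

\subsection{The graph}

Let $M$ be a large even integer; $o(1)$ refers to $M\to\infty$. Take the infinite tree in which every node has one parent and $M$ children. Replace each node $v$ by a \emph{cell} of six agents: two \emph{gates}, three \emph{buffers} and one \emph{messenger}. Inside a cell, join every buffer to both gates and to the messenger. Join the messenger of each cell to both gates of the parent cell. The graph is connected, and the degrees of gates, buffers and messengers are $M+3$, $3$ and $5$.

Let $Y_v(t)$ be the opinion of the messenger of $v$. The two gates of a cell have the same neighbors, so they agree at all times $t\ge1$. The same holds for the three buffers. The gates form a majority of a buffer's neighbors, and the buffers form a majority of the messenger's neighbors. At every time $t\ge2$, therefore, the buffers hold the previous opinion of the gates, and the messenger holds the previous opinion of the buffers. It follows that $Y_v(t+3)$ is the opinion of the gates at time $t+1$. That is, for all $t\ge0$,
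\begin{equation}\label{eq:recursion}
Y_v(t+3)=\sgn\Big(\sum_{c\text{ child of }v}Y_c(t)+e_v(t)\Big),\qquad |e_v(t)|\le3,
\end{equation}
where $e_v(t)$ is the sum of the opinions of the buffers of $v$.

By induction on $t$, all opinions in the cell $v$, except $Y_v(1)$, are functions of the initial opinions in the cells of $v$ and its descendants. The exception does not affect the induction: the buffers of $v$ ignore $Y_v(1)$, and for a child $c$ of $v$, the value $Y_c(1)$ depends only on the initial opinions in the cells $c$ and $v$.

Consequently, under $\Pr_{1/2}$ the trajectories $(Y_c(t))_{t\ne1}$ of the children of $v$ are i.i.d.\ copies of $(Y_v(t))_{t\ne1}$, independent of the initial opinions in the cell $v$. Their law is invariant under a global change of sign.

\subsection{Opinions at different times disagree}

\begin{lemma}\label{lem:disagree}
If $M$ is large enough, then $\Pr(Y_v(s)\ne Y_v(t))\ge1/5$ for all times $s\ne1$ and $t\ge s+5$.
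\end{lemma}

\begin{proof}
We treat $s\in\{0,2,4\}$ and then pass from $(s,t)$ to $(s+3,t+3)$. All error terms are uniform in $s$ and $t$.

Let $t\ge5$. The sum $\Sigma=\sum_cY_c(t-3)$ consists of $M$ independent fair signs and is independent of the initial opinions in the cell $v$. Each of the events $\Sigma>3$ and $\Sigma<-3$ has probability $1/2-o(1)$, and on them $Y_v(t)=\sgn\Sigma$. The values $Y_v(0)$ and $Y_v(2)$ depend only on the initial opinions in the cell $v$. Each of them therefore differs from $Y_v(t)$ with probability at least $1/2-o(1)$.

For $s=4$, note that with probability $1/2$ the two gates of $v$ start with a common opinion $x$. Given this and the value of $x$, the variables $Y_c(1)$ are independent and equal $x$ with probability $7/8$. By \eqref{eq:recursion}, $Y_v(4)=x$ with conditional probability $1-o(1)$. Also $x\Sigma<-3$ with conditional probability $1/2-o(1)$. Thus $\Pr(Y_v(4)\ne Y_v(t))\ge1/4-o(1)$.

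For the induction step, suppose that $r=\Pr(Y_v(s)\ne Y_v(t))\ge1/5$, with $s,t\ne1$. Let $U$ be the sum of $Y_c(s)$ over the children with $Y_c(s)=Y_c(t)$, and let $U'$ be the sum over the other children. Then $\sum_cY_c(s)=U+U'$ and $\sum_cY_c(t)=U-U'$. By \eqref{eq:recursion}, $|U'|>|U|+3$ implies $Y_v(s+3)\ne Y_v(t+3)$.

The pair $(U,U')$ is a sum of $M$ bounded i.i.d.\ vectors with mean zero and covariance matrix $\operatorname{diag}(1-r,r)$. By the central limit theorem for triangular arrays and compactness of $[1/5,1]$,
\[
\Pr(|U'|>|U|+3)=\frac2\pi\arcsin\sqrt r+o(1),
\]
uniformly in $r\in[1/5,1]$. The main term is at least $0.29$, which completes the induction.
\end{proof}

\subsection{From positive probability to probability one}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Define
\[
\kappa=\sup_{T}\Pr\big(Y_v(t)=-1\text{ for all but finitely many }t\in T\big),
\]
where $T$ ranges over deterministic infinite sets of times. By Lemma~\ref{lem:disagree}, the probability that $Y_v$ is eventually constant along $T$ is at most $4/5$. By symmetry, $\kappa\le2/5$.

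Fix $T$, and put $T_0=\{t-3:t\in T,\ t\ge5\}$. Number the children of $v$ by $1,\ldots,M$ and reveal their trajectories from time $2$ on, one child at a time. Say that child $c$ \emph{succeeds} if the set $\{t\in T_{c-1}:Y_c(t)=+1\}$ is infinite. In that case let $T_c$ be this set, and otherwise let $T_c=T_{c-1}$.

The set $T_{c-1}$ is infinite and is determined by the earlier children. Given their trajectories, child $c$ therefore fails with probability at most $\kappa$. So the number of failures is stochastically dominated by $\Bin(M,\kappa)$. If at most $M/2-2$ children fail, then $\sum_cY_c(t)\ge4$ for every $t$ in the infinite set $T_M$. By \eqref{eq:recursion}, $Y_v$ then equals $+1$ at infinitely many times in $T$.

Taking the supremum over $T$, and using $\kappa\le2/5$ and Chebyshev's inequality, we obtain for large $M$
\[
\kappa\le\Pr\big(\Bin(M,\kappa)\ge M/2-1\big)\le\frac{M\kappa}{(M/10-1)^2}\le\frac\kappa2 .
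\]
Hence $\kappa=0$. By symmetry, each messenger almost surely holds both opinions infinitely often along $T$. From time $1$ on, the trajectories of the gates and buffers of a cell are time shifts of that of its messenger, so the same holds for them. There are countably many agents, and the theorem follows.
\end{proof}

\end{document}
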